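# A short proof that Lie algebras generated by finitely many extremal elements are finite dimensional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen, Steinbach, Ushirobira and Wales proved that a Lie algebra generated by finitely many extremal elements, over a field of characteristic not 2, is finite dimensional. Their proof quotes the sandwich theorem of Zel'manov and Kostrikin. We give a short proof that quotes nothing. It rests on one elementary lemma about the rule "multiply by the first element of a list that gives a nonzero product". The same lemma yields the sandwich theorem over any commutative ring.

## 1. Introduction

An element $x$ of a Lie algebra $L$ over a field $k$ is *extremal* if $[x,[x,L]]\subseteq kx$. We prove the main theorem of [3].

**Theorem 1** ([3, Theorem 4.1]). *Let $k$ be a field of characteristic different from $2$. Every Lie algebra over $k$ generated by finitely many extremal elements is finite dimensional.*

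### Previous proofs

An element $x\in L$ is a *sandwich* if $(\operatorname{ad}x)^2=0$ and $(\operatorname{ad}x)(\operatorname{ad}y)(\operatorname{ad}x)=0$ for all $y\in L$. The proof in [3] reduces Theorem 1 to the *sandwich theorem*: a Lie algebra generated by finitely many sandwiches is nilpotent. Draisma and in 't panhuis [4] express this reduction through associated graded objects. The reduction is easy, and the difficulty lies in the sandwich theorem.

Zel'manov [7] proved the sandwich theorem away from characteristics 2 and 3, using Jordan pairs. Zel'manov and Kostrikin [8] proved it in general. The simplest earlier proof known to me is Chanyshev's [2], by regular (Lyndon–Shirshov) words. Its combinatorial ingredient is associated with Backelin; see also [1, 6]. In outline, recalled from these accounts, that method has three parts.

1. One reduces to words that are not linear combinations of lexicographically smaller words.
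2. One uses the theory of regular words, in particular Shirshov's theorem that each is the leading word of a Lie monomial. This shows that the sandwich relations exclude certain factors $uu$ and $uvu$.
3. One proves a theorem in combinatorics on words: every sufficiently long word contains an excluded factor.

### What is new

Theorem 1 and the sandwich theorem are known, and the contribution here is the proof. All three parts above are replaced by Lemma 2, which is proved by minimizing the size of one finite set. The lemma uses only the identities $a^2=aba=0$. We need no regular words, bracketing theorem, unavoidable factors, infinite words or Jordan theory. Nor do we need the identities and the bilinear form developed in [3]. Sections 2 and 3 contain the entire proof.

Some ideas are borrowed. Replacing an element $g$ by its commutators with the other elements is the idea of Lazard elimination [5, §0.3]. Choosing the first nonzero product is a form of the lexicographic preference used in word arguments. The passage to a graded algebra is the reduction of [3, 4], and the closure of sandwiches under commutators is classical. Everything needed from these ideas is proved below. As far as I know, the formulation of Lemma 2 and the descent that proves it are new.

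## 2. The halting lemma

Let $R$ be an associative ring, and write $[a,b]=ab-ba$. Let $B=(b_1,\dots,b_m)$ be a finite list of elements of $R$. It may be empty or have repetitions. We write $vB=0$ if $vb_i=0$ for all $i$. Define a map $T_B\colon R\to R$ by

$$
T_B(v)=\begin{cases}\text{the first nonzero term of } vb_1,\dots,vb_m & \text{if } vB\ne0,\\ 0&\text{if } vB=0.\end{cases}
$$

This map need not be additive, but it fixes $0$. We say that $B$ **halts** if some iterate $T_B^N$, with $N\ge1$, is identically zero. The list obtained by appending $g$ to $B$ is written $(B,g)$.

**Lemma 2.** *Let $S\subseteq R$ be a subset closed under commutators, with $a^2=aba=0$ for all $a,b\in S$. Then every finite list of elements of $S$ halts.*

*Proof.* The hypothesis gives

$$
[a,b]\,a=0\quad\text{and}\quad b\,[a,b]=0\qquad(a,b\in S). \tag{1}
$$

All lists below have entries in $S$. Call a list $(B,g)$ *critical* if it does not halt but $B$ does. Suppose the lemma is false. The empty list halts, so a shortest counterexample is critical.

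To each critical list $(B,g)$ attach the sets

$$
A=\{v\in R: vB=0,\ vg\neq0\},\qquad P=\{b\in B: Rb\cap A\ne\emptyset\}.
$$

Thus $A$ is the set on which the last entry $g$ is actually used, and $P$ is the finite set of entries of $B$ that can lead into $A$. The maps $T_{(B,g)}$ and $T_B$ agree outside $A$, so $A\neq\emptyset$.

**Step 1. Each critical list produces another.** Let $(B,g)$ be critical, with $B=(b_1,\dots,b_m)$. Put $T=T_{(B,g)}$ and

$$
C=(B,[g,b_1],\dots,[g,b_m]).
$$

Observe that

$$
v[g,b_j]=vgb_j\qquad\text{whenever } vB=0. \tag{2}
$$

If $v\notin A$, then $T_C(v)=T_B(v)=T(v)$. If $v\in A$, then $T(v)=vg$, and (2) together with $g^2=0$ gives

$$
T_C(v)=T_B(vg)=T(vg)=T^2(v).
$$

So each step of $T_C$ is one or two steps of $T$, and $T_C^N=0$ would imply $T^{2N}=0$. Hence $C$ does not halt. Since $B$ halts, there is an index $i$ for which $(B',g')$ is critical, where

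$$
B'=(B,[g,b_1],\dots,[g,b_{i-1}]),\qquad g'=[g,c],\qquad c=b_i.
$$

**Step 2. The attached sets shrink.** Let $A',P'$ be the sets attached to $(B',g')$, and let $v\in A'$. Then $vB=0$. By (2), we have $vgb_j=0$ for $j<i$ and $vgc=vg'\ne0$. Therefore $A'\subseteq A$, and

$$
vg'=vgc,\ \text{ where $c$ is the first entry of $B$ that does not annihilate } vg\qquad(v\in A'). \tag{3}
$$

Now let $b\in P'$. Then $Rb$ meets $A'$, and hence meets $A$, so $bg'\ne0$ and $bg\neq0$. By (1), the first inequality shows that $b\ne c$. The second shows that $b$ is none of the new entries $[g,b_j]$, so $b\in B$. Thus

$$
P'\subseteq P\setminus\{c\}. \tag{4}
$$

**Step 3. The contradiction.** Choose a critical list $(B_0,g_0)$ for which $|P|$ is as small as possible. Repeating Step 1 gives critical lists $(B_n,g_n)$ for all $n\ge0$, with attached sets $A_n,P_n$. Here $g_{n+1}=[g_n,c_n]$ with $c_n\in B_n$, and $B_0$ is an initial segment of every $B_n$. By (4) and minimality, all the $P_n$ equal $P_0$. Using (4) again, we get

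$$
c_n\notin P_0\qquad\text{for all } n. \tag{5}
$$

Choose $N$ with $T_{B_0}^N=0$. Pick $v\in A_N\subseteq\dots\subseteq A_0$, and put $u_n=vg_n\ne0$ for $0\le n\le N$. By (3), for $n<N$ we have $u_{n+1}=u_nc_n$, and $c_n$ is the first entry of $B_n$ that does not annihilate $u_n$.

We show by induction on $n\le N$ that

$$
u_n=T_{B_0}^{\,n}(u_0)\quad\text{and}\quad u_n\notin A_0 .
$$

This holds for $n=0$, because $u_0g_0=vg_0^2=0$. Suppose it holds for some $n<N$.

If $u_nB_0=0$, then also $u_ng_0=0$, since $u_n\notin A_0$. But $c_n$ is built from the entries of $(B_0,g_0)$ by taking commutators, so this would give $u_{n+1}=u_nc_n=0$. Hence $u_nB_0\neq0$.

The first entry of $B_n$ that does not annihilate $u_n$ therefore lies in the initial segment $B_0$. That is, $c_n\in B_0$ and $u_{n+1}=T_{B_0}(u_n)$. By (5) and the definition of $P_0$, the element $u_{n+1}=u_nc_n$ is not in $A_0$. This completes the induction.

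Taking $n=N$ gives $u_N=T_{B_0}^N(u_0)=0$, a contradiction. ∎

## 3. Proof of Theorem 1

Let $x_1,\dots,x_r$ be extremal generators of $L$. Let $F_n$ be the span of all bracketings of length at most $n$ in these generators, with $F_0=0$. Each $F_n$ is finite dimensional, their union is $L$, and $[F_i,F_j]\subseteq F_{i+j}$. Form the associated graded Lie algebra

$$
G=\bigoplus_{n\geq1}G_n,\qquad G_n=F_n/F_{n-1}.
$$

It is generated by $x_1,\dots,x_r\in G_1$. It suffices to find $N$ with $G_{N+1}=0$, since then all later $G_n$ vanish and $L=F_N$.

Let $R=\operatorname{End}_k(G)$, with product $vw=v\circ w$, and let $a_i=\operatorname{ad}_G x_i\in R$. By the Jacobi identity,

$$
G_n=a_1(G_{n-1})+\dots+a_r(G_{n-1})\qquad(n\ge2). \tag{6}
$$

**The list $B=(a_1,\dots,a_r)$ halts.** For $y\in F_n$, extremality gives $[x_i,[x_i,y]]\in kx_i\subseteq F_{n+1}$. This element therefore has zero image in $G_{n+2}$, so $a_i^2=0$. Thus every $a_i$ belongs to

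$$
S=\{\operatorname{ad}y: y\in G,\ (\operatorname{ad}y)^2=0\}.
$$

If $a=\operatorname{ad}y$ and $b=\operatorname{ad}z$ are in $S$, then

$$
0=\operatorname{ad}[y,[y,z]]=a^2b-2aba+ba^2=-2aba .
$$

As $\operatorname{char}k\ne2$, we get $aba=0$, and likewise $bab=0$. Consequently

$$
[a,b]^2=abab-ab^2a-ba^2b+baba=0, \tag{7}
$$

so $[a,b]=\operatorname{ad}[y,z]$ lies in $S$. Lemma 2 now gives $T_B^N=0$ for some $N$.

**Halting bounds the degree.** Say that $v\in R$ *lives in degree $n$* if $v\ne0$ and $v(G_j)=0$ for all $j\neq n$. Suppose $v$ lives in degree $n\ge2$. Each $va_i$ vanishes on $G_j$ for $j\ne n-1$, and by (6) some $va_i$ is nonzero. Hence $T_B(v)$ lives in degree $n-1$.

If $G_{N+1}\ne0$, the projection $\pi$ of $G$ onto $G_{N+1}$ lives in degree $N+1$. Then $T_B^N(\pi)$ lives in degree $1$ and so is nonzero, contrary to $T_B^N=0$. Therefore $G_{N+1}=0$, and $L$ is finite dimensional. ∎

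## 4. Complements

This section is not needed for Theorem 1. It shows that the argument also recovers the uniform bound in [3] and the sandwich theorem itself.

**The uniform bound.** Let $\mathcal L_r$ be the universal Lie algebra over $k$ on $r$ generators subject to $(\operatorname{ad}x_i)^2=0$. It is finite dimensional by Theorem 1. The algebra $G$ of Section 3 is a quotient of $\mathcal L_r$, so

$$
\dim L=\dim G\le\dim\mathcal L_r .
$$

This is [3, Lemma 4.3]. We make no claim of an improved numerical estimate for $\dim\mathcal L_r$.

**Theorem 3** (Zel'manov–Kostrikin [8]). *A Lie algebra $L$ over any commutative ring $k$ that is generated by finitely many sandwiches $x_1,\dots,x_r$ is nilpotent.*

*Proof.* Let $L_n$ be the span of the bracketings of length exactly $n$ in the $x_i$. Put $G_n=L_nt^n$ and $G=\bigoplus_{n\ge1}G_n\subseteq L[t]$. This graded Lie algebra is generated by the sandwiches $x_it$, and the operators $a_i=\operatorname{ad}_G(x_it)$ satisfy (6). They belong to

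$$
S=\{a\in\operatorname{ad}G:\ a^2=0\text{ and } aca=0\text{ for all }c\in\operatorname{ad}G\}.
$$

Let $a,b\in S$ and $c\in\operatorname{ad}G$. Then $[a,b]^2=0$ as in (7). Moreover,

$$
[a,b]\,c\,[a,b]=abcab-a(bcb)a-b(aca)b+bacba .
$$

The two middle terms vanish. So does $abcab=(a[b,c]a)b+ac(bab)$, and by symmetry so does $bacba$. Hence $S$ is closed under commutators, and $(a_1,\dots,a_r)$ halts by Lemma 2.

The last part of Section 3 uses no assumption on $k$, so $G_{N+1}=0$ for some $N$. By (6), $L_n=0$ for all $n>N$. ∎
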